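\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boundary values and invariant subspaces of large index]{Boundary values and shift invariant subspaces of large index: Bloch-type spaces and $\ell^p_A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biehler constructed shift invariant subspaces of arbitrary index in the little Bloch space. We show that such subspaces exist in every Banach space of analytic functions on the disc in which the polynomials are dense and some function has nontangential limits almost nowhere. For a large class of spaces defined by a condition on the derivative, this criterion is also necessary. In particular, we determine the radial weights for which the little Bloch-type space has an invariant subspace of index greater than one, and we do the same for weak-star closed subspaces of the big space. For majorants the threshold is the square Dini condition. Finally, we prove that $\ell^p_A$ has invariant subspaces of every index for $1<p<2$, although all its functions have boundary values. This settles the case left open by the work of Abakumov and Borichev.
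\end{abstract}

\maketitle

\section{Introduction \& main results}

Let $\D$ be the unit disc, $\T$ its boundary and $m$ normalized arc length on $\T$. By a \emph{Banach space of analytic functions} we mean a Banach space $X$ that is continuously included in $\Hol(\D)$, contains the polynomials, and satisfies $zX\subset X$. A closed subspace $E\subset X$ is \emph{invariant} if $zE\subset E$, and its \emph{index} is
\[
\ind(E)=\dim\big(E/\overline{zE}\big)\in\{0,1,2,\dots,\infty\}.
\]
The closure is superfluous when the shift $M_z$ is bounded below, as it is in all our concrete examples. We say that $X$ has the \emph{index one property} if all its nonzero invariant subspaces have index one.

The Hardy space $H^2$ has this property by Beurling's theorem. So do the Dirichlet space \cite{RiSh} and the Wiener algebra $\ell^1_A$ \cite{Ri}. The Bergman space has invariant subspaces of every index, by a theorem of Apostol, Bercovici, Foias and Pearcy \cite{ABFP}; see \cite{He,BHV} for concrete constructions. Borichev \cite{Bo} used lacunary series to reach the same conclusion in many other spaces. Abakumov and Borichev \cite{AB} reached it for $2<p<\infty$ in the space $\ell^p_A$ of power series with $p$-summable coefficients. The range $1<p<2$ is recorded as an open problem in \cite{Bi}.

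Our starting point is the work of Biehler \cite{Bi} on the Bloch space $\BB$ and the little Bloch space $\BB_0$. Its main results are that every index occurs in $\BB_0$ and among the weak-star closed subspaces of $\BB$, and that a norm closed subspace of $\BB$ can have the continuum as its index. The construction in $\BB_0$ rests on Makarov's inequality and on the Salem--Zygmund central limit theorem.

We show that the phenomenon needs only the absence of boundary values. The closest earlier result of this kind is due to Aleman, Richter and Sundberg \cite{ARS}, who consider Hilbert spaces on which $M_z$ is a contraction. Under further hypotheses, including a uniform lower bound for multiplication by disc automorphisms, they prove that the index one property holds exactly when quotients of functions in the space have nontangential limits on a common set of positive measure. We assume that the polynomials are dense, but we use neither a Hilbert structure nor any bound on the powers of $M_z$. These powers are not uniformly bounded on $\BB_0$.

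Call a sequence $(f_i)_{i\ge1}$ in $X$ \emph{free} if there are $\phi_j\in X^*$ such that
\begin{equation}\label{free}
\phi_j(Pf_i)=\delta_{ij}P(0)\qquad\text{for all $i,j$ and all polynomials $P$.}
\end{equation}
Such systems are familiar from the Bergman space; see \cite{ABFP} and, for a recent use, \cite{CCFH}. By the Hahn--Banach theorem, $(f_i)$ is free as soon as there are constants $C_j$ with $|P_j(0)|\le C_j\|\sum_iP_if_i\|$ for all finite families of polynomials. The first assertion below is a form of the summation lemma used in \cite{Bo,Bi}. We write $[g]$ for the invariant subspace generated by $g$.

\begin{lemma}\label{L:free}
Let $(f_i)$ be free. For $S\subset\N$, the invariant subspace $E$ generated by $\{f_i:i\in S\}$ has index equal to the number of elements of $S$. If $M_z$ is bounded below, then the nonzero subspaces $[f_1+tf_2]$, $t\in\C$, have pairwise trivial intersections.
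\end{lemma}

\begin{proof}
The classes of the $f_i$, $i\in S$, span a dense subspace of $E/\overline{zE}$. They are linearly independent, because $\phi_j$ vanishes on $zE$ and $\phi_j(f_i)=\delta_{ij}$.

For $s\ne t$, put $g_1=f_1+sf_2$, $g_2=f_1+tf_2$ and $\psi=(t\phi_1-\phi_2)/(t-s)$. Then $\psi(Pg_1)=P(0)$ and $\psi$ vanishes on $[g_2]$. By continuity, $h-\psi(h)g_1\in z[g_1]$ for all $h\in[g_1]$. So $h\in[g_1]\cap[g_2]$ implies $h/z\in[g_1]$, and by symmetry $h/z\in[g_2]$. Iterating, we see that $h$ vanishes to infinite order at the origin.
\end{proof}

Here is the general result.

\begin{theorem}\label{T:main}
Let $X$ be a Banach space of analytic functions in which the polynomials are dense. Suppose that some $F\in X$ has a finite nontangential limit at almost no point of $\T$. Then $X$ contains a free sequence, and hence an invariant subspace of index $N$ for every $N\in\{1,2,\dots,\infty\}$. For finite $N$, the $N$ generators can be chosen arbitrarily close to any $N$ given elements of $X$.
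\end{theorem}

Call $X$ \emph{homogeneous} if the polynomials are dense in $X$ and the rotations $f(z)\mapsto f(\zeta z)$, $\zeta\in\T$, are isometries of $X$. For such spaces the hypothesis takes a simpler form, and it is often necessary.

\begin{theorem}\label{T:hom}
\leavevmode
\begin{enumerate}
\item[(a)] A homogeneous space either is contained in $H^s$ for all $0<s<1$, or satisfies the hypotheses of Theorem \ref{T:main}.
\item[(b)] Let $Y$ be homogeneous with $H^\infty Y\subset Y$, and let $X=\{f:f'\in Y\}$ with the norm $|f(0)|+\|f'\|_Y$. If $X$ is contained in the Nevanlinna class, then it has the index one property. Otherwise it has invariant subspaces of every index.
\end{enumerate}
\end{theorem}

In (b) one may take for $Y$ any Hardy space or radially weighted Bergman space with exponent in $[1,\infty)$. Our main application is to the scale of spaces around $\BB$. Let $W:[0,1)\to(0,\infty)$ be continuous, nondecreasing and unbounded, with no further regularity. Let $\BB_W$ consist of the $f\in\Hol(\D)$ with
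\[
\|f\|_W=|f(0)|+\sup_{z\in\D}\frac{|f'(z)|}{W(|z|)}<\infty,
\]
and let $\BB_{W,0}$ consist of those with $f'(z)=o(W(|z|))$ as $|z|\to1$. Then $\BB_W$ is the second dual of $\BB_{W,0}$, and so it carries a weak-star topology. The classical spaces correspond to $W(r)=(1-r^2)^{-1}$.

\begin{theorem}\label{T:bloch}
Put $\sigma(W)=\sum_{k\ge0}\|z^{2^k}\|_W^{-2}$.
\begin{enumerate}
\item[(a)] If $\sigma(W)<\infty$, then every nonzero invariant subspace of $\BB_{W,0}$, and every nonzero weak-star closed invariant subspace of $\BB_W$, has index one.
\item[(b)] If $\sigma(W)=\infty$, then for every $N\in\{1,2,\dots,\infty\}$ there are an invariant subspace of $\BB_{W,0}$ and a weak-star closed invariant subspace $E$ of $\BB_W$, both of index $N$. For $N=\infty$ the quotient $E/zE$ contains a copy of $\ell^\infty$, so its density character for the norm is the continuum.
\end{enumerate}
If $W(r)=w(1-r)/(1-r)$ with $w$ nondecreasing, then $\sigma(W)=\infty$ if and only if $\int_0^1w(t)^2\,\frac{dt}t=\infty$.
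\end{theorem}

For example, with $0\le\alpha\le1$, the space defined by
\[
(1-|z|)|f'(z)|=o\Big(\log^{-\alpha}\frac e{1-|z|}\Big)
\]
has invariant subspaces of every index when $\alpha\le\frac12$, and has the index one property when $\alpha>\frac12$. The case $\alpha=0$ is that of \cite{Bi}. Even there, (b) adds that an uncountable index, measured in the quotient norm, is attained by a weak-star closed subspace. The square Dini condition is also known to govern the existence of nontrivial inner functions in such spaces \cite{AAN}.

One might hope that the alternative in Theorem \ref{T:hom}(b) holds for all homogeneous spaces. The spaces $\ell^p_A\subset H^2$ with $1<p<2$ show that it does not, and this answers the question mentioned above.

\begin{theorem}\label{T:lp}
Let $1<p<\infty$, $p\ne2$. Then $\ell^p_A$ contains a free sequence. Hence it has invariant subspaces of every index, and a continuum of nonzero invariant subspaces with pairwise trivial intersections. For $1\le p<\infty$, the space $\ell^p_A$ has the index one property if and only if $p=1$ or $p=2$.
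\end{theorem}

The new range is $1<p<2$. For $p>2$ the statement on intersections is due to Abakumov, and it was recently reproved by means of zero sets by Abakumov, Chalendar and Poltoratski \cite{ACP}. We do not obtain a description of all homogeneous spaces with the index one property.

\begin{remark}
Our proofs do not rely on those of \cite{Bi}. This matters at one point. In the 2024 arXiv version of that paper, the Cauchy--Schwarz step leading to inequality (25) produces the factor $m(A)^{1/2^{J+1}}$, whereas $m(A)^{1/2}$ is used. Theorem \ref{T:bloch} confirms the result stated there.
\end{remark}

Theorem \ref{T:main} is proved in Section 2, and Theorems \ref{T:hom} and \ref{T:bloch} in Section 3. Section 4, which can be read independently of those two, contains the proof of Theorem \ref{T:lp}.

\section{Invariant subspaces in spaces without boundary values}

As in \cite{Bo,Bi}, we build functions that dominate one another in turn, closer and closer to the boundary. We replace lacunary blocks by solutions of an extremal problem, and circles by measures that record what remains to be estimated.

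All measures in this section are positive, finite and compactly supported in $\D$, and $\|\mu\|$ is the total mass. We write $\mu\prec\nu$ if $\int\psi\,d\mu\le\int\psi\,d\nu$ for every continuous subharmonic function $\psi$ on $\D$. This implies $\|\mu\|=\|\nu\|$.

\subsection{Preliminary results}

Let $B_X$ be the closure in $\Hol(\D)$ of the unit ball of $X$. It is compact and absolutely convex. The first lemma says that one element of $B_X$ dominates all the others in measure. It is a relative of Nikishin's factorization theorem \cite{Ni}.

\begin{lemma}\label{L:ext}
For every probability measure $\nu$ there is $U\in B_X$, nonzero $\nu$-almost everywhere, such that
\begin{equation}\label{weak}
\nu\{|h|>t|U|\}\le e/t,\qquad h\in B_X,\ t>0.
\end{equation}
In particular, $\int|h/U|^{1/2}\,d\nu\le2\sqrt e\,\|h\|^{1/2}$ for all $h\in X$.
\end{lemma}

\begin{proof}
The functional $h\mapsto\int\log|h|\,d\nu$ is upper semicontinuous on $B_X$ by Fatou's lemma, and it is finite at small nonzero constants. Let $U$ maximize it. For $h\in B_X$, $\lambda>0$ and $\zeta\in\T$ we have $(U+\lambda\zeta h)/(1+\lambda)\in B_X$. Therefore
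\[
\int\log|1+\lambda\zeta h/U|\,d\nu\le\log(1+\lambda)\le\lambda.
\]
Averaging over $\zeta$ and using Jensen's formula, we get $\int\log^+|\lambda h/U|\,d\nu\le\lambda$. The choice $\lambda=e/t$ gives \eqref{weak}. The last assertion follows from $\int_0^\infty\min(1,e/t^2)\,dt=2\sqrt e$.
\end{proof}

The next lemma expresses the familiar link between nontangential and Brownian boundary behaviour; compare \cite{BGS}. We derive it from three classical theorems.

\begin{itemize}
\item \emph{Plessner} \cite[Chapter 6]{Po}. At almost every $\zeta\in\T$, a function analytic in $\D$ either has a finite nontangential limit or maps every Stolz angle at $\zeta$ onto a dense subset of the plane.
\item \emph{Littlewood} \cite{Li}. A bounded subharmonic function on $\D$ has radial limits almost everywhere.
\item \emph{Beurling--Nevanlinna} \cite[Section 4.5]{Ra}. If $\omega\le1$ is subharmonic on $\D$ and $\inf_{|z|=r}\omega(z)\le0$ for all $0\le r<1$, then $\omega(z)\le1-\frac2\pi\arcsin\frac{1-|z|}{1+|z|}$.
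\end{itemize}

\begin{lemma}\label{L:sweep}
Suppose that $F\in\Hol(\D)$ has finite nontangential limits almost nowhere. For every probability measure $\mu$ and all $K,\eta>0$, there is $\nu\succ\mu$ with $\nu\{|F|<K\}<\eta$.
\end{lemma}

\begin{proof}
Increasing $K$, we may assume that $|F|<K$ on $\supp\mu$. For $R<1$ close to $1$, put
\[
\Omega_R=\{z:|z|<R,\ |F(z)|<K\}.
\]
This open set is regular for the Dirichlet problem, since each of its boundary points lies on an arc contained in its complement. Let $\omega_R(z)$ be the harmonic measure in $\Omega_R$, at the point $z$, of the set $\partial\Omega_R\cap\{|F|<K\}\subset R\T$. Extended by zero, $\omega_R$ is continuous and subharmonic in $R\D$. By the maximum principle it decreases as $R$ increases. The limit $\omega$ is subharmonic in $\D$, satisfies $0\le\omega\le1$, and vanishes where $|F|\ge K$.

We claim that $\omega\equiv0$. If $|F(a)|>K$, then the component of $\{|F|>K\}$ containing $a$ is not relatively compact in $\D$, by the maximum principle. The Beurling--Nevanlinna theorem, after a M\"obius change of variable, gives
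\[
\omega(z)\le1-\frac2\pi\arcsin\frac{1-\rho(z,a)}{1+\rho(z,a)},\qquad \rho(z,a)=\Big|\frac{z-a}{1-\bar az}\Big|.
\]
Apply Plessner's theorem to narrower and narrower Stolz angles. For almost every $\zeta$ we find $a_n\to\zeta$ with $|F(a_n)|>K$ and $\rho(|a_n|\zeta,a_n)\to0$. Thus $\omega(|a_n|\zeta)\to0$. By Littlewood's theorem, $\omega$ has radial limit zero almost everywhere. A bounded nonnegative subharmonic function with this property vanishes identically, which proves the claim.

Let $\nu$ be the average, with respect to $d\mu(z)$, of the harmonic measures of $\Omega_R$ at $z$. Then $\mu\prec\nu$, and $\nu\{|F|<K\}=\int\omega_R\,d\mu\to0$ as $R\to1$.
\end{proof}

Together the two lemmas provide our building blocks.

\begin{lemma}\label{L:block}
Let $X$ be as in Theorem \ref{T:main}. Given a measure $\mu$, a compact set $Q\subset\D$ and $A,\eta>0$, there are a polynomial $u$, a measure $\nu\succ\mu$ and a compact set $G\subset\D$ such that
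\begin{enumerate}
\item[(i)] $\|u\|\le1$, $|u|\le\eta$ on $Q$, and $|u|\ge A$ on $G$;
\item[(ii)] $\nu(\D\setminus G)\le\frac14\|\mu\|$;
\item[(iii)] $\int_G|h/u|^{1/2}\,d\nu\le7\|\mu\|\,\|h\|^{1/2}$ for all $h\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu=0$, take $u=0$, $\nu=0$ and $G=\emptyset$. Otherwise we may assume that $\|\mu\|=1$ and $\|F\|\le1$. For each $n\in\N$, Lemma \ref{L:sweep} gives $\nu_n\succ\mu$ with $\nu_n\{|F|<100n\}<\frac18$. Let $U_n$ be associated with $\nu_n$ by Lemma \ref{L:ext}, and put $G_n=\supp\nu_n\cap\{|U_n|\ge n\}$. By \eqref{weak},
\[
\nu_n(\D\setminus G_n)\le\nu_n\{|F|<100n\}+\nu_n\{|F|>100|U_n|\}\le\frac18+\frac e{100}<\frac14.
\]
Since the polynomials are dense in $X$, there are polynomials $u_n$ with $\|u_n\|\le1$ and $|u_n-U_n|\le1$ on $\supp\nu_n$. By compactness of $B_X$, there is an index $k$ such that $|u_n-u_k|\le\eta$ on $Q$ for infinitely many $n$. Choose such an $n$ with $n\ge4A$ and $n\ge2(1+\|u_k\|_\infty)$, and set
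\[
u=\tfrac12(u_n-u_k),\qquad \nu=\nu_n,\qquad G=G_n.
\]
On $G$ we have $|u|\ge\frac12(|U_n|-1-\|u_k\|_\infty)\ge\frac14|U_n|\ge A$. This gives (i). It also gives (iii), by Lemma \ref{L:ext} and the inequality $4\sqrt e<7$.
\end{proof}

\subsection{Construction of the generators}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $\delta>0$ and polynomials $g_1,g_2,\dots$, all but finitely many of them zero. We construct a free sequence with $\|f_l-g_l\|\le\delta$ for all $l$. In view of Lemma \ref{L:free} and the density of the polynomials, this proves the theorem.

Let $(i_n)_{n\ge1}$ be a sequence in which every positive integer occurs infinitely often. Let $k_l(n)$ be the number of occurrences of $l$ among $i_1,\dots,i_n$, and put $\eps_n=\delta\,2^{-k_{i_n}(n)}$. We shall choose polynomials $u_n$ with $\|u_n\|\le1$, and set
\[
f_{l,n}=g_l+\sum_{j\le n,\ i_j=l}\eps_ju_j,\qquad f_l=\lim_{n\to\infty}f_{l,n}.
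\]
The limit exists in $X$, and $\|f_l-g_l\|\le\delta$. At the same time we construct measures $\mu_{l,n}$, starting with $\mu_{l,0}$ equal to the point mass $2^{-l}$ at the origin.

At step $n$, write $i=i_n$ and put
\[
M_n=1+\sup_l4^l\|f_{l,n-1}\|_\infty.
\]
This is finite, because only finitely many of the polynomials $f_{l,n-1}$ are nonzero. Apply Lemma \ref{L:block} to $\mu_{i,n-1}$ to get $u_n$, $\nu_n$ and $G_n$ with
\begin{equation}\label{choice}
\eps_n|u_n|\le4^{-i}2^{-n}\ \text{ on }G_1\cup\dots\cup G_{n-1},\qquad
\eps_n|u_n|\ge2\cdot64^nM_n\ \text{ on }G_n.
\end{equation}
Then define
\[
\mu_{i,n}=\nu_n|_{\D\setminus G_n},\qquad
\mu_{l,n}=\mu_{l,n-1}+8^{-n}2^{-l}\nu_n\quad(l\ne i).
\]

The masses of these measures satisfy
\begin{equation}\label{mass}
\|\mu_{l,n}\|\le(2-2^{-n})\,2^{-l}\,4^{-k_l(n)}.
\end{equation}
This is clear for $n=0$. For $l=i_n$, the inductive step follows from Lemma \ref{L:block}(ii). For $l\ne i_n$, note that $\|\nu_n\|=\|\mu_{i_n,n-1}\|\le1$ and $k_l(n)\le n$, so the added mass is at most $2^{-n}2^{-l}4^{-k_l(n)}$.

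Next we estimate the limit functions on $G_n$, again writing $i=i_n$. By the first inequality in \eqref{choice}, the terms added to $f_l$ after step $n$ contribute at most $4^{-l}$ on $G_n$. Hence, on $G_n$, we have $|f_l|\le4^{-l}M_n$ for $l\ne i$, and $|f_i-\eps_nu_n|\le M_n$. The second inequality in \eqref{choice} now gives
\begin{equation}\label{dom}
|f_i|\ge\tfrac12\eps_n|u_n|,\qquad |f_l/f_i|^{1/2}\le8^{-n}2^{-l}\quad(l\ne i)\qquad\text{on }G_n.
\end{equation}

Let $P_1,P_2,\dots$ be polynomials, all but finitely many of them zero. Put
\[
h=\sum_lP_lf_l,\qquad S_n=\sum_l\int|P_l|^{1/2}\,d\mu_{l,n}.
\]
By \eqref{dom}, on $G_n$ we have
\[
|P_i|^{1/2}\le|h/f_i|^{1/2}+\sum_{l\ne i}8^{-n}2^{-l}|P_l|^{1/2}.
\]
Since $|P_i|^{1/2}$ is subharmonic and $\mu_{i,n-1}\prec\nu_n$, it follows that
\[
\int|P_i|^{1/2}d\mu_{i,n-1}\le\int|P_i|^{1/2}d\mu_{i,n}+\int_{G_n}|h/f_i|^{1/2}d\nu_n+\sum_{l\ne i}8^{-n}2^{-l}\int|P_l|^{1/2}d\nu_n.
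\]
By the definition of the measures $\mu_{l,n}$, this means that
\[
S_{n-1}\le S_n+\int_{G_n}|h/f_i|^{1/2}\,d\nu_n.
\]
Write $k=k_i(n)$. By \eqref{mass}, $\|\nu_n\|\le8\cdot2^{-i}4^{-k}$. So \eqref{dom} and Lemma \ref{L:block}(iii) give
\[
S_{n-1}-S_n\le7(2/\eps_n)^{1/2}\|\nu_n\|\,\|h\|^{1/2}\le80\,\delta^{-1/2}\,2^{-i}\,2^{-3k/2}\,\|h\|^{1/2}.
\]
Each pair $(i,k)$ of positive integers arises from exactly one $n$. Moreover $S_n\to0$ by \eqref{mass}, because there are only finitely many nonzero $P_l$ and each is bounded on $\D$. Summing over $n$, we obtain
\[
\sum_l2^{-l}|P_l(0)|^{1/2}=S_0\le80\,\delta^{-1/2}\,\Big\|\sum_lP_lf_l\Big\|^{1/2}.
\]
Thus $(f_l)$ is free.
\end{proof}

\section{Invariant subspaces in homogeneous \& Bloch-type spaces}

Throughout this section, $g_s(z)=g(sz)$ for $0\le s\le1$.

\subsection{The alternative for homogeneous spaces}

Part (a) of Theorem \ref{T:hom} is a principle of the Stein--Nikishin type \cite{St,Ni}. It follows quickly from Lemma \ref{L:ext}.

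\begin{proof}[Proof of Theorem \ref{T:hom}(a)]
Let $X$ be homogeneous. Fix $0<r<1$, and let $U$ be given by Lemma \ref{L:ext} for normalized arc length on $r\T$. Applying \eqref{weak} to all rotations of $h\in B_X$ and averaging, we get
\[
(m\times m)\{(\zeta,\xi):|h(r\zeta)|>t|U(r\xi)|\}\le e/t.
\]
Let $\lambda(r)>0$ be a median of $|U|$ on $r\T$. Using this inequality first for a general $h\in B_X$ and then for $h=U$, we find
\[
m\{\zeta:|h(r\zeta)|>t\lambda(r)\}\le2e/t,\qquad m\{\xi:|U(r\xi)|<\lambda(r)/t\}\le2e/t.
\]
If $\liminf_{r\to1}\lambda(r)<\infty$, the first estimate shows that $X\subset H^s$ for all $0<s<1$.

Otherwise, use the second estimate and approximate $U$ uniformly on $r\T$. For all $A,\eta>0$ we obtain $u\in X$ with $\|u\|\le1$ and $m\{\zeta:\sup_r|u(r\zeta)|>A\}>1-\eta$. Adding small multiples of such functions to polynomials, we see that each of the sets
\[
O_n=\Big\{h\in X:\ m\{\zeta:\textstyle\sup_r|h(r\zeta)|>n\}>1-1/n\Big\}
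\]
is dense in $X$. They are open by Fatou's lemma. Baire's theorem gives $F\in\bigcap_nO_n$, and this function is unbounded on almost every radius.
\end{proof}

For part (b) we use a dilation estimate of a kind that is standard in the study of cyclic vectors; compare \cite{BS}.

\begin{proof}[Proof of Theorem \ref{T:hom}(b)]
Rotations act continuously and isometrically on $Y$. Hence convolution with a kernel $\kappa\in L^1(\T)$ has norm at most $\|\kappa\|_{L^1}$ on $Y$. In particular, $\|g_s\|_Y\le\|g\|_Y$ and $g_s\to g$ in $Y$ as $s\to1$. By the closed graph theorem, $\|ag\|_Y\le C\|a\|_\infty\|g\|_Y$. Since $f=f(0)+z\int_0^1(f')_t\,dt$, the space $X$ embeds continuously in $Y$, and
\begin{equation}\label{mult}
\|af\|_X\le C(\|a\|_\infty+\|a'\|_\infty)\|f\|_X.
\end{equation}
So $X$ is a homogeneous Banach space of analytic functions. If it is not contained in the Nevanlinna class, then part (a) and Theorem \ref{T:main} apply.

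For the converse, we first show that
\begin{equation}\label{dil}
a_s(f-f_s)\to0\ \text{ in $X$ as }s\to1,\qquad a\in H^\infty,\ f\in X.
\end{equation}
Put $D_sa=(1-s)z(a_s)'$ and $A_sg=\frac1{1-s}\int_s^1g_t\,dt$. The function in \eqref{dil} vanishes at the origin, and
\begin{equation}\label{ident}
\big(a_s(f-f_s)\big)'=(D_sa)(A_sf')+a_s\big(f'-s(f')_s\big).
\end{equation}
The last term tends to zero in $Y$. The operator $D_s$ is convolution with $(1-s)s\zeta/(1-s\zeta)^2$, whose $L^1$ norm is at most $1$, and $D_s$ tends to zero on polynomials. Since $a\in H^\infty\subset Y$, we get $\|D_sa\|_\infty\le\|a\|_\infty$ and $\|D_sa\|_Y\to0$. For any polynomial $P$,
\[
\|(D_sa)(A_sf')\|_Y\le C\|a\|_\infty\|A_sf'-P\|_Y+C\|P\|_\infty\|D_sa\|_Y.
\]
As $A_sf'\to f'$ in $Y$ and the polynomials are dense in $Y$, \eqref{dil} follows.

Now assume that $X$ is contained in the Nevanlinna class, and let $E\ne\{0\}$ be invariant. Choose $g\in E$ with the least possible order of vanishing at the origin. Then $g\notin\overline{zE}$. Given $f\in E$, we can write $f/g=a/b$ with $a,b\in H^\infty$ and $b(0)=1$. Since $b_sf_s=a_sg_s$,
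\begin{equation}\label{hs}
b_sf-a_sg=b_s(f-f_s)-a_s(g-g_s)\longrightarrow0.
\end{equation}
On the other hand, expand $a_s$ and $b_s$ in Taylor series and use \eqref{mult}. This shows that the left side of \eqref{hs} is congruent to $f-a(0)g$ modulo $\overline{zE}$ for every $s<1$. Therefore $f-a(0)g\in\overline{zE}$, and $\ind(E)=1$.
\end{proof}

\subsection{Bloch-type spaces \& the weak-star topology}

The space $\BB_{W,0}$ is of the form considered in Theorem \ref{T:hom}(b), with $Y=\{g\in\Hol(\D):g(z)=o(W(|z|))\}$. Since $W$ is nondecreasing, we have $|f(z)|\le CW(|z|)\|f\|_W$. It follows that \eqref{mult} holds on all of $\BB_W$. It also follows that $M_z$ is bounded below: use $zf'=(zf)'-f$ and $|f|\le2|zf|$ for $|z|\ge\frac12$, and the maximum principle for $|z|<\frac12$.

The theorem of Rubel and Shields \cite{RuSh}, applied to derivatives, gives $\BB_{W,0}^{**}=\BB_W$. Under this identification, a bounded net converges weak-star exactly when it converges pointwise. By the Krein--\v Smulian theorem, $M_z$ is weak-star continuous, and $zE$ is weak-star closed whenever the subspace $E$ is.

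\begin{proof}[Proof of Theorem \ref{T:bloch}]
Put $d_k=\inf_{0<r<1}W(r)\,r^{-(2^k-1)}$ for $k\ge0$. This sequence is nondecreasing, and $\|z^{2^k}\|_W=2^k/d_k$. Hence $\sigma(W)=\sum_k(2^{-k}d_k)^2$.

\smallskip
(a) Let $f=\sum c_nz^n$ with $\|f\|_W\le1$. Parseval's identity gives $\sum n^2|c_n|^2r^{2(n-1)}\le W(r)^2$, so $\sum_{n\le2^k}n^2|c_n|^2\le d_k^2$. Therefore
\[
\sum_{2^{k-1}<n\le2^k}|c_n|^2\le4(2^{-k}d_k)^2,
\]
and $\BB_W\subset H^2$. Theorem \ref{T:hom}(b) now gives the assertion for $\BB_{W,0}$.

For $f\in\BB_W$ and $a\in H^\infty$, identity \eqref{ident} and the monotonicity of $W$ give
\[
\|a_s(f-f_s)\|_W\le3\|a\|_\infty\|f\|_W.
\]
These functions tend to zero pointwise, so \eqref{dil} and \eqref{hs} hold in the weak-star topology. The last paragraph of the preceding proof therefore applies to every nonzero weak-star closed invariant subspace.

\smallskip
(b) Put $b_k=d_k-d_{k-1}\ge0$, with $d_{-1}=0$. Summing by parts and using $d_kr^{2^k-1}\le W(r)$, we get
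\[
\sum_kb_kr^{2^{k+1}-1}=\sum_kd_kr^{2^k-1}\,r^{2^k}\big(1-r^{2^{k+1}}\big)\le2W(r)\sum_k\big(r^{2^k}-r^{2^{k+1}}\big)\le2W(r).
\]
We have $2^{-k}d_k=\sum_{j\le k}2^{j-k}(2^{-j}b_j)$, and this sequence is not in $\ell^2$. By Young's inequality, $(2^{-k}b_k)\notin\ell^2$. Choose positive numbers $\eps_k\to0$ with $(\eps_k2^{-k}b_k)\notin\ell^2$. By the displayed estimate, the series
\[
F(z)=\sum_k\eps_k2^{-k-1}b_k\,z^{2^{k+1}}
\]
converges in $\BB_{W,0}$. A Hadamard lacunary series whose coefficients are not square summable has finite radial limits almost nowhere \cite[Chapter V, \S6]{Zy}. So Theorem \ref{T:main} provides an invariant subspace $E_0\subset\BB_{W,0}$ of index $N$.

Let $E=E_0^{\perp\perp}$ be its weak-star closure. Then $zE$ is the weak-star closure $(zE_0)^{\perp\perp}$ of $zE_0$, and so
\[
E/zE\cong(E_0/zE_0)^{**}.
\]
In particular $\ind(E)=N$, in agreement with the stability theorem of \cite{Bi}.

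Now let $N=\infty$. The derivatives of functions in the unit ball of $\BB_W$ are equicontinuous on compact sets. Hence there is a sequence $(z_n)$ with $|z_n|\to1$ such that
\[
\sup_n\frac{|f'(z_n)|}{W(|z_n|)}\ge\frac12\sup_{z\in\D}\frac{|f'(z)|}{W(|z|)},\qquad f\in\BB_W.
\]
So $\BB_{W,0}$ embeds in $c_0$, and $E_0/zE_0$ embeds in a quotient of $c_0$. Every quotient of $c_0$ is isomorphic to a subspace of $c_0$ \cite{JZ}, and every infinite-dimensional closed subspace of $c_0$ contains a copy of $c_0$ \cite[Section 2.a]{LT}. Thus $E_0/zE_0$ contains $c_0$, and $E/zE$ contains $\ell^\infty$. Its density character is exactly the continuum, since this is the cardinality of $\BB_W$.

\smallskip
It remains to consider $W(r)=w(1-r)/(1-r)$ with $w$ nondecreasing. Here
\[
\|z^n\|_W=\sup_{0<t\le1}\frac{nt(1-t)^{n-1}}{w(t)}.
\]
Taking $t=1/n$ gives $\|z^n\|_W\ge1/(e\,w(1/n))$. Also $\|z^n\|_W\le1/w(1/n)$: for $t\le1/n$ use that $t/w(t)$ is nondecreasing, and for $t\ge1/n$ use $w(t)\ge w(1/n)$ and $nt(1-t)^{n-1}\le1$. So $\sigma(W)$ is comparable to $\sum_kw(2^{-k})^2$, which converges exactly when $\int_0^1w(t)^2\,dt/t$ does.
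\end{proof}

\section{Invariant subspaces in $\ell^p_A$}

Fix $1<p<\infty$ with $p\ne2$, and let $1/p+1/q=1$. For $p<2$ all functions in $\ell^p_A$ have boundary values, so a different mechanism is needed. We solve the convolution equations \eqref{free} by successive corrections. Convolution equations were used for $p>2$ in \cite{AB}, and the correction scheme is modelled on the Scott Brown technique as developed in \cite{ABFP}. The new ingredient is a tensor power argument that makes the cross terms small.

\subsection{Preliminary results}

In this section $c_k$ is the $k$-th coefficient of a Laurent series $c$, and $\|c\|_r$ is the $\ell^r$ norm of its coefficients. We write $\check a(z)=a(1/z)$, so that
\[
(\check ab)_k=\sum_ja_jb_{j+k}=\langle z^ka,b\rangle
\]
for the bilinear pairing of $\ell^p$ with $\ell^q$. For a Laurent polynomial $c$, put
\[
\|c\|_*=\inf\Big\{\sum_\nu\|a^\nu\|_p\|b^\nu\|_q:\ c=\sum_\nu\check a^\nu b^\nu\Big\},
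\]
where $\nu$ runs over a finite set of labels and the $a^\nu,b^\nu$ are Laurent polynomials. This is a version of the norm of Fig\`a-Talamanca \cite{FT}. We also need the seminorm
\[
\|c\|_+=\inf\{\|d\|_*:\ d_k=c_k\text{ for all }k\ge0\}.
\]
The definitions and H\"older's inequality give
\begin{equation}\label{basic}
\sup_k|c_k|\le\|c\|_*\le\|c\|_1,\qquad \sup_{k\ge0}|c_k|\le\|c\|_+\le\|c\|_*,\qquad \|dc\|_*\le\|d\|_1\|c\|_*.
\end{equation}
For a Laurent polynomial $a$, we have $\|a(z)\alpha(z^n)\|_r=\|a\|_r\|\alpha\|_r$ as soon as $n$ exceeds the diameter of the support of $a$. Multiplying nearly optimal representations of $c$ and $d$, we deduce that
\begin{equation}\label{tensor}
\|d\|_*<\theta\quad\Longrightarrow\quad\|c(z)d(z^n)\|_*\le\theta\|c\|_*\ \text{ for all large }n.
\end{equation}

The next lemma is the only place where $p\ne2$ is used. The function $J$ in its proof is a $p$-inner function with one zero, in the sense of Cheng, Mashreghi and Ross \cite{CMR}. The strict inequality is a dual counterpart of the theorem of Cheng and Felder \cite{CF} that the only extremal multipliers of $\ell^p_A$ are monomials.

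\begin{lemma}\label{L:JK}
There is $\theta<1$ with the following property. For every $\eta>0$ there are polynomials $J,K$ such that
\[
\|J\|_p\le1,\qquad\|K\|_q\le1,\qquad\|K\|_*<\theta,\qquad\sum_{k\ge0}|(\check JK-1)_k|<\eta.
\]
\end{lemma}

\begin{proof}
We first work with power series whose coefficients decay geometrically. Put $x=3^{-1/p}$ and $y=x^{p-1}$. Let
\[
J(z)=\frac{y-z}{1-xz},\qquad K_k=\sgn(J_k)\,|J_k|^{p-1}.
\]
Since $xy=\frac13$, the coefficients are
\[
J_0=y,\quad K_0=y^{p-1},\qquad J_k=-\tfrac23x^{k-1},\quad K_k=-(\tfrac23)^{p-1}y^{k-1}\quad(k\ge1).
\]
For $k\ge1$ we have $(\check JK)_k=K_kJ(y)=0$. Also $(\check JK)_0=\|J\|_p^p=\|J\|_p\|K\|_q$. Finally,
\[
(\check JK)_{-1}=-\tfrac23K(x)=-\tfrac23\,x\Big[(\tfrac13)^{p-2}-(\tfrac23)^{p-2}\Big]\ne0.
\]
Divide $J$ by $\|J\|_p$ and $K$ by $\|K\|_q$, keeping the same names. Then $\check JK-1$ contains only negative powers of $z$, and $\gamma=(\check JK)_{-1}$ is a nonzero real number.

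For small real $s$, put $\alpha=1+s/z$ and $\beta=K/(1+sz)$, so that $K=\check\alpha\beta$. Since $p>1$, we have $\|\alpha\|_p=1+o(s)$. Moreover $\beta=K-szK+O(s^2)$ in $\ell^1$, and the norm of real $\ell^q$ is differentiable at $K$ with gradient $J$. Hence
\[
\|\beta\|_q=1-s\langle J,zK\rangle+o(s)=1-s\gamma+o(s).
\]
Fix a small $s$ of the same sign as $\gamma$, and then $\theta$, so that $\|\alpha\|_p\|\beta\|_q<\theta<1$.

Let $T_n$ denote truncation of a power series at degree $n$. The truncations of $J$, $K$ and $\beta$ converge in $\ell^1$. By \eqref{basic},
\[
\|T_nK\|_*\le\|\alpha\|_p\|\beta\|_q+\|T_nK-\check\alpha\,T_n\beta\|_1<\theta
\]
for large $n$. So $T_nJ$ and $T_nK$ have all the required properties once $n$ is large enough.
\end{proof}

\begin{lemma}\label{L:factor}
Let $a,b$ be Laurent polynomials, $\eps>0$ and $L\in\N$. There are polynomials $u,v$, both divisible by $z^L$, such that
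\[
\|u\|_p\le\|a\|_p,\qquad\|v\|_q\le\|b\|_q,\qquad\|\check uv-\check ab\|_+<\eps,\qquad\|v\|_*<\eps.
\]
\end{lemma}

\begin{proof}
Multiplying $a$ and $b$ by the same power of $z$ changes none of $\check ab$, $\|a\|_p$ and $\|b\|_q$. So we may assume that $a$ and $b$ are polynomials divisible by $z^L$. Choose an integer $d\ge1$ with $\theta^d\|b\|_*<\eps$, then $\eta>0$ with $d\eta\|a\|_p\|b\|_q<\eps$, and take $J,K$ from Lemma \ref{L:JK}. For large $n$, consider the pair
\[
A(z)=a(z)J(z^n),\qquad B(z)=b(z)K(z^n).
\]
These polynomials are divisible by $z^L$. They satisfy $\|A\|_p\le\|a\|_p$ and $\|B\|_q\le\|b\|_q$, and \eqref{tensor} gives $\|B\|_*\le\theta\|b\|_*$.

Write $\check JK=1+R_-+R_+$, where $R_-$ contains only negative powers and $\|R_+\|_1<\eta$. Then
\[
\check AB-\check ab=\check ab\,R_-(z^n)+\check ab\,R_+(z^n).
\]
For $n>\deg b$ the first term contains only negative powers. Hence \eqref{basic} gives
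\[
\|\check AB-\check ab\|_+\le\eta\|a\|_p\|b\|_q.
\]
Perform the replacement $(a,b)\mapsto(A,B)$ a total of $d$ times, with a new large $n$ each time. The resulting pair $(u,v)$ is as required.
\end{proof}

\subsection{Construction of the generators}

\begin{proof}[Proof of Theorem \ref{T:lp}]
For each $n\ge0$ we construct families of polynomials $(f_i^n)_{i\ge1}$ and $(\phi_j^n)_{j\ge1}$, equal to zero when the lower index exceeds $n$, such that
\begin{gather}
\sum_{i,j\le n}\big\|2^{-i}\delta_{ij}-\check f_i^n\phi_j^n\big\|_+<2^{-n},\label{err}\\
\|f_i^{n+1}-f_i^n\|_p^p\le2^{1-n},\qquad\|\phi_j^{n+1}-\phi_j^n\|_q^q\le2^{1-n}.\label{inc}
\end{gather}
At stage $0$ all the polynomials are zero.

Suppose that stage $n$ is complete, and put $e_{ij}=2^{-i}\delta_{ij}-\check f_i^n\phi_j^n$. Then
\[
\sum_{i,j\le n+1}\|e_{ij}\|_+<2^{-n}+2^{-n-1}<2^{1-n}.
\]
By the definition of $\|\cdot\|_+$, there is a finite list of quadruples $(i_\nu,j_\nu,a^\nu,b^\nu)$, with $i_\nu,j_\nu\le n+1$ and with $a^\nu,b^\nu$ nonzero Laurent polynomials, such that
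\[
\Big\|e_{ij}-\sum_{\nu:\,(i_\nu,j_\nu)=(i,j)}\check a^\nu b^\nu\Big\|_+=0\quad(i,j\le n+1),\qquad\sum_\nu t_\nu<2^{1-n},
\]
where $t_\nu=\|a^\nu\|_p\|b^\nu\|_q$. Multiplying $a^\nu$ and $b^\nu$ by reciprocal constants, we may assume that $\|a^\nu\|_p^p=\|b^\nu\|_q^q=t_\nu$.

We treat the quadruples one after another, denoting the current polynomials by $f_i$ and $\phi_j$. For the $\nu$-th quadruple, apply Lemma \ref{L:factor} to $a^\nu,b^\nu$, with $L$ larger than the degrees of all the current polynomials. Add $u$ to $f_{i_\nu}$ and $v$ to $\phi_{j_\nu}$. The product $\check f_i\phi_j$ changes by
\[
\delta_{i,i_\nu}\,\check u\phi_j+\delta_{j,j_\nu}\,\check f_iv+\delta_{i,i_\nu}\delta_{j,j_\nu}\,\check uv.
\]
The three terms are estimated as follows:
\begin{itemize}
\item $\|\check u\phi_j\|_+=0$, because $\check u\phi_j$ contains only negative powers;
\item $\|\check f_iv\|_+\le\|f_i\|_1\|v\|_*\le\|f_i\|_1\,\eps$;
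\item $\|\check uv-\check a^\nu b^\nu\|_+<\eps$.
\end{itemize}
The number $\eps$ is chosen after the current $f_i$ are known. So, up to an error that is as small as we please in $\|\cdot\|_+$, this operation adds $\check a^\nu b^\nu$ to the entry $(i_\nu,j_\nu)$ and leaves the other entries unchanged. When the list is exhausted, we therefore have \eqref{err} with $n+1$ in place of $n$. The polynomials added to a given $f_i$ or $\phi_j$ have pairwise disjoint supports, so \eqref{inc} follows from $\sum t_\nu<2^{1-n}$.

By \eqref{inc}, the limits $f_i=\lim_nf_i^n$ and $\phi_j=\lim_n\phi_j^n$ exist in $\ell^p_A$ and $\ell^q_A$ respectively. By \eqref{basic} and \eqref{err},
\[
\langle z^kf_i,\phi_j\rangle=\lim_{n\to\infty}(\check f_i^n\phi_j^n)_k=2^{-i}\delta_{ij}\delta_{k0},\qquad k\ge0.
\]
Thus the functionals $2^j\langle\,\cdot\,,\phi_j\rangle$ satisfy \eqref{free}, and $(f_i)$ is free. Since $M_z$ is an isometry, both parts of Lemma \ref{L:free} apply. The last assertion of the theorem follows, because $\ell^2_A=H^2$ has the index one property by Beurling's theorem and $\ell^1_A$ has it by \cite{Ri}.
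\end{proof}

\end{document}
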